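\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\SLt}{\widehat{\mathrm{SL}}(2,\R)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}

\begin{document}

\title{Bach Flow on Closed Locally Homogeneous Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-time behavior of Bach flow is determined on every closed locally homogeneous four-manifold and for every left-invariant metric on a four-dimensional unimodular Lie group. No product or diagonal structure is assumed. Each solution is immortal. It either converges exponentially to a locally symmetric metric, or converges after rescaling to an expanding soliton from an explicit list. The main step is the sharp pointwise inequality $|B|^2\ge\frac1{48}|W|^4$ on unimodular groups, which also gives the optimal decay estimate $|W|^2\le 12/t$.
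\end{abstract}

\maketitle

\section{Introduction}

Bach flow deforms a metric $h$ on a four-manifold according to
\[
\partial_t g=B+\tfrac1{12}(\Delta S)g,\qquad g(0)=h,
\]
where $B$ and $S$ denote the Bach tensor and the scalar curvature. Bahuaud and Helliwell \cite{BH1,BH2} proved short-time existence and uniqueness on closed manifolds. For locally homogeneous metrics the equation becomes
\begin{equation}\label{flow}
\partial_t g=B,\qquad g(0)=h.
\end{equation}

Helliwell \cite{Hel} analyzed \eqref{flow} for product metrics on $\Sp^1\times N^3$, and pointed to general locally homogeneous four-manifolds as a harder problem. We solve that problem for all closed manifolds. The solutions behave as follows.

\begin{Theorem}\label{main}
Let $(M,h)$ be a closed locally homogeneous four-manifold, or a four-dimensional unimodular Lie group with a left-invariant metric. The solution of \eqref{flow} exists for all $t\ge0$, and one of the following holds.
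\begin{itemize}
\item[(a)] $g(t)$ converges exponentially to a locally symmetric Bach-flat metric.
\item[(b)] $t^{-1/2}g(t)$ converges to a non-flat expanding soliton, $t|W|^2$ has a positive limit, and the eigenvalues of $g(t)$ relative to $h$ are $t^{\alpha_i+o(1)}$.
\end{itemize}
Case (a) holds on the Einstein symmetric spaces, on $\R\times\Hy^3$, on products of two non-flat surfaces, and on $\R\times\mathrm E(2)$, where the limit is flat. On $\R\times\mathrm{SU}(2)$, either (a) holds and the limit is a round $\R\times\Sp^3$, or one of the first two rows of Table~\ref{tab} applies. All three possibilities occur, but the first row occurs only for a set of initial metrics of measure zero. On all other spaces (b) holds, with the data in Table~\ref{tab}.
\end{Theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c|l}
universal cover & limit soliton & $\lim t|W|^2$ & $(\alpha_i)$\\ \hline\hline
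$\R\times\mathrm{SU}(2)$ & $\R\times\Sp^3_*$ & $12$ & $\frac12(1,1,1,-3)$\\
$\R\times\mathrm{SU}(2)$, $\R^2\times\Sp^2$ & $\R^2\times\Sp^2$ & $4$ & $\frac12(1,1,-1,-1)$\\
$\R\times\SLt$, $\R^2\times\Hy^2$ & $\R^2\times\Hy^2$ & $4$ & $\frac12(1,1,-1,-1)$\\
$\mathrm{Sol}^4_1$ & $\mathrm{Sol}^4_1$ & $2$ & $\frac12(1,0,0,-1)$\\
$\R\ltimes_A\R^3$, $D\ne0$ & $\R\ltimes_D\R^3$ & $4/3$ & $\frac16(3,-1,-1,-1)$\\
$\mathrm{Nil}^4$ & $\mathrm{Nil}^4$ & $4/5$ & $\frac1{10}(3,1,-1,-3)$\\
$\R\times\mathrm{Nil}$, $\mathrm{Osc}$ & $\R\times\mathrm{Nil}$ & $4/11$ & $\frac1{22}(3,3,-1,-5)$
\end{tabular}
\medskip
\caption{The limits in case (b). The soliton metrics are given in Sections~\ref{axialsec} and~\ref{boundsec}.}\label{tab}
\end{table}

Here $W$ is the Weyl tensor, $|W|^2=W_{ijkl}W^{ijkl}$, and $\mathrm{Osc}$ is the oscillator group. The Berger sphere $\Sp^3_*$ has $g_{11}:g_{22}:g_{33}=1:4:4$ in a standard basis of $\mathfrak{su}(2)$. For a trace-free $3\times3$ matrix $A$, the diagonal matrix $D$ lists the real parts of its eigenvalues. The groups $\R\ltimes_A\R^3$ with $D\neq0$ include $\R\times\mathrm{Solv}$, $\mathrm{Sol}^4_0$ and $\mathrm{Sol}^4_{m,n}$.

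Convergence in (b) means that, in suitable orthonormal frames, the components of $\nabla^k\Rm$ converge for every $k$. This is infinitesimal convergence; see \cite{Ped} for its relation to local smooth convergence. A local notion is needed because the Hopf fibers of $\mathrm{SU}(2)$ can collapse. The exponents $\alpha_i$ measure the collapse of $g(t)$ itself. We do not discuss Gromov--Hausdorff limits of individual quotients.

The proof rests on the following inequality.

\begin{Theorem}\label{sharp}
On a four-dimensional unimodular Lie group with a left-invariant metric, and on a closed locally homogeneous four-manifold with $\chi=0$,
\[
|B|^2\ge\tfrac1{48}|W|^4 .
\]
Equality holds if and only if $W=0$ or the metric is locally homothetic to $\R\times\Sp^3_*$. Along \eqref{flow}, if $w_0$ is the initial value of $|W|^2$, then
\[
|W|^2\le\frac{12w_0}{12+w_0t},
\]
and this is an equality on $\R\times\Sp^3_*$.
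\end{Theorem}

Besides \cite{Hel}, the flow was studied on products of surfaces by Das and Kar \cite{DK}, on $\Sp^1\times\mathrm{Solv}$ by Ho \cite{Ho}, and on $\mathrm{Nil}^4$ by Thompson \cite{Tho}, who proved Cheeger--Gromov convergence to the soliton. The new cases are the non-nilpotent indecomposable groups and the non-product metrics on $\R\times\mathrm{Solv}$, $\R\times\mathrm E(2)$, $\R\times\SLt$ and $\R\times\mathrm{SU}(2)$. On these four groups the non-product metrics are the generic ones. We make no claim of novelty for the solitons. The self-similar solution on $\R\times\Sp^3_*$ appears in \cite{Hel}, gradient solitons are studied in \cite{Gri}, and algebraic solitons are classified in \cite{FGV}.

We use Lauret's bracket flow \cite{Lau} with the gauging of B\"ohm and Lafuente \cite{BL}, as Thompson does. Our Lyapunov function is modeled on the one in \cite{BL} for Ricci flow: a curvature quantity is divided by a relative invariant of the bracket. The work lies in proving that it is monotone for a fourth-order flow.

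Sections~\ref{bachsec} and~\ref{spacesec} reduce \eqref{flow} to polynomial systems, and Section~\ref{odesec} contains three lemmas on differential equations. Lower bounds for $|B|$ are proved in Section~\ref{boundsec}. They are applied to groups in Section~\ref{groupsec} and to closed manifolds in Section~\ref{closedsec}. Section~\ref{compsec} makes a comparison with Ricci flow and shows that immortality fails for general noncompact homogeneous spaces.

\section{The Bach tensor and Bach flow}\label{bachsec}

The Bach tensor is trace free, and it is $-\frac14$ times the gradient of $\int|W|^2$. We use the normalizations
\[
f=3|W|^2,\qquad T=-24B,\qquad \tau=t/48,\qquad {}'=d/d\tau .
\]
Theorem~\ref{sharp} then asserts that $|T|^2\ge\frac43f^2$.

An orthonormal basis $e_0,\dots,e_3$ turns a left-invariant metric into a Lie bracket $\mu$ on $\R^4$. The function $f$ and the symmetric matrix $T$ are quartic polynomials in $\mu$. The group $\mathrm{GL}(4,\R)$ acts by $\Lambda\cdot\mu=\Lambda\mu(\Lambda^{-1}\cdot,\Lambda^{-1}\cdot)$, with derivative
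\[
\pi(X)\mu=X\mu(\cdot,\cdot)-\mu(X\cdot,\cdot)-\mu(\cdot,X\cdot).
\]
The bracket $\Lambda\cdot\mu$ represents the metric $\langle\Lambda\cdot,\Lambda\cdot\rangle$ on the original group.

\begin{Lemma}
If $\mu$ is unimodular, then for every matrix $X$,
\begin{gather}
|W|^2=2|\Ric|^2-\tfrac23S^2,\label{GB}\\
\langle T,X\rangle=df(\pi(X)\mu)+f\tr X.\label{grad}
\end{gather}
\end{Lemma}

\begin{proof}
Left-invariant $3$-forms on a unimodular four-dimensional group are closed. Transgression in a left-invariant frame writes the Euler form as the differential of such a form. The Gauss--Bonnet integrand therefore vanishes, which is \eqref{GB}. For the same reason, the exact term in the first variation of $|W|^2\,d\mathrm{vol}$ vanishes for the left-invariant variation $X+X^{\mathsf T}$. What remains is \eqref{grad}.
\end{proof}

The solution of \eqref{flow} is $g=\langle\Lambda\cdot,\Lambda\cdot\rangle$, where
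\begin{equation}\label{bracketflow}
\Lambda'=-T\Lambda,\quad\Lambda(0)=I,\qquad \mu=\Lambda\cdot\mu(0),\qquad \mu'=-\pi(T)\mu .
\end{equation}
Adding a skew-symmetric matrix to $T$ in \eqref{bracketflow} only rotates the frame. We call this a change of gauge.

\begin{Proposition}\label{immortal}
On a unimodular group, $f'=-|T|^2$ and the solution exists for all $t\ge0$.
\end{Proposition}

\begin{proof}
The formula is \eqref{grad} with $X=-T$. It gives $\int_0^\tau|T|\le\sqrt{\tau f(0)}$, so $\Lambda$ and $\Lambda^{-1}$ are bounded on bounded intervals.
\end{proof}

If $f=0$, then $T=0$ and the solution is static. Otherwise $f$ remains positive.

We call a homogeneous metric with $f>0$ a \emph{$\beta$-soliton} if its flow is self-similar and satisfies $T=f\beta$ for a constant diagonal matrix $\beta$, in the frame defined by $\Lambda$. Then $(1/f)'=|\beta|^2$, so the soliton is expanding. On a group it is enough that $T=f\beta$ initially and that $\pi(\beta)\mu$ is a multiple of $\mu$.

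\section{Locally homogeneous spaces and Lie groups}\label{spacesec}

We use two classification results, both collected in \cite[Section~1]{IJL}. First, the universal cover of a closed locally homogeneous four-manifold is a symmetric space or a unimodular Lie group with a left-invariant metric. Second, a four-dimensional unimodular Lie algebra either has a three-dimensional abelian ideal or is the Lie algebra of $\R\times\mathrm{SU}(2)$, $\R\times\SLt$, $\mathrm{Sol}^4_1$ or $\mathrm{Osc}$. The last four have nontrivial center.

\subsection{Two families of brackets}

In the family $\mathcal A$, the vectors $e_1,e_2,e_3$ span an abelian ideal, on which $\operatorname{ad}e_0$ acts by a trace-free matrix $A$. Put $A_s=\frac12(A+A^{\mathsf T})$ and $C=[A,A^{\mathsf T}]$. Then $\Ric=\diag(-|A_s|^2,\frac12C)$, and \eqref{GB} gives
\begin{equation}\label{fA}
f=4|A_s|^4+\tfrac32|C|^2 .
\end{equation}

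In the family $\mathcal C$, the vector $e_0$ is central. The quotient algebra is unimodular, so it is described by a symmetric $3\times3$ matrix $N$ \cite{Mil}. In an eigenbasis of $N$, with the indices $1,2,3$ read cyclically,
\[
[e_{i+1},e_{i+2}]=n_ie_i+v_ie_0 .
\]
Thus $\mathcal C$ is the vector space of pairs $(N,v)$. Write
\[
(n_1,n_2,n_3)=(a,b,c),\quad \sigma=b+c,\quad\delta=c-b,\quad y_i=v_i^2,\quad Y=y_1+y_2+y_3 .
\]
The Ricci tensor $r$ of the quotient has eigenvalues $r_i=\frac12(n_i^2-(n_{i+1}-n_{i+2})^2)$. The Ricci tensor of the whole group is
\[
\Ric_{00}=\tfrac12Y,\qquad \Ric_{0i}=\tfrac12n_iv_i,\qquad \Ric_{ij}=r_{ij}-\tfrac12(Y\delta_{ij}-v_iv_j).
\]
Substitution in \eqref{GB} gives
\begin{equation}\label{fC}
f=4q+\sum_iP_iy_i+4Y^2=6|\mathcal E|^2+3\sum_iy_i(n_{i+1}-n_{i+2})^2,
\end{equation}
where $\mathcal E$ is the trace-free part of $r+vv^{\mathsf T}$ and
\begin{align*}
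P_i&=8n_i^2-(n_{i+1}-n_{i+2})^2-4n_i(n_{i+1}+n_{i+2}),\\
q&=\tfrac34\delta^2(\sigma-a)^2+\tfrac14(2a^2-a\sigma-\delta^2)^2\\
&=a^2(b-a)(c-a)+\delta^2(b^2+bc+c^2-a\sigma).
\end{align*}
The symmetric polynomial $q$ is $q_{\rm I}$ of \cite{Hel}. Set
\[
k_i=P_i+8Y,\qquad K=\sum_ik_iy_i,\qquad d_i=n_i\,\partial f/\partial n_i+k_iy_i,\qquad \Delta=d_3-d_2 .
\]
Applying \eqref{grad} to elementary matrices, we obtain
\begin{equation}\label{TC}
T_{00}=f+2K,\qquad T_{ii}=2d_i-3f,\qquad T_{0i}=2n_ik_iv_i .
\end{equation}

In each family we use the gauge in which the distinguished ideal is preserved. The flow is then a homogeneous polynomial system on $\mathcal A$ or $\mathcal C$. On $\mathcal C$, with $\bar T=(T_{ij})_{i,j\ge1}$, it reads
\begin{equation}\label{Cflow}
N'=-\bar TN-N\bar T-T_{00}N,\qquad v'=-\bar Tv-2T_{00}v-2N(T_{0i})_{i\ge1}.
\end{equation}

\subsection{Axial brackets}\label{axialsec}

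A bracket in $\mathcal C$ is \emph{axial} if $b=c$ and $v_2=v_3=0$ in some eigenbasis. Put
\[
\kappa=ab,\qquad\omega=a^2+y_1 .
\]
A constant rotation of the dual forms $\theta^0,\theta^1$ produces $\phi^0,\phi^1$ with $d\phi^0=0$ and $d\phi^1=-\sqrt\omega\,\theta^2\wedge\theta^3$. The form $(\theta^2)^2+(\theta^3)^2$ descends locally to a surface metric $g_\kappa$ of curvature $\kappa$. So the metric is locally
\[
du^2+(dz+\sqrt\omega\,\lambda)^2+g_\kappa,\qquad d\lambda=\text{the area form of }g_\kappa .
\]
It depends only on $(\kappa,\omega)$, and it depends smoothly on $(\kappa,\sqrt\omega)$. We may therefore compute with $v=0$. In the coframe $\phi^0,\phi^1,\theta^2,\theta^3$, formulas \eqref{fC} and \eqref{TC} give
\begin{equation}\label{Taxial}
f=4(\kappa-\omega)^2,\qquad T=4(\kappa-\omega)\diag(\kappa-\omega,\ \kappa-5\omega,\ 3\omega-\kappa,\ 3\omega-\kappa).
\end{equation}
In particular we find the following $\beta$-solitons:
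\begin{itemize}
\item $\R^2\times\Sp^2$ and $\R^2\times\Hy^2$, where $\omega=0$ and $\beta=\diag(1,1,-1,-1)$;
\item $\R\times\mathrm{Nil}$, where $\kappa=0$ and $\beta=\diag(1,5,-3,-3)$;
\item $\R\times\Sp^3_*$, where $\kappa=4\omega$ and $\beta=\diag(1,-\frac13,-\frac13,-\frac13)$.
\end{itemize}
Every left-invariant metric on $\R\times\mathrm{Nil}$ is of the second kind.

The next lemma is essentially the rotationally symmetric case of \cite{Hel}.

\begin{Lemma}\label{axial}
An axial solution with $\kappa\ne0$ remains axial. Let $x=\omega/\kappa$. If $x(0)<\frac14$, then $x\to0$. If $x(0)=\frac14$, then $x$ is constant. If $x(0)>\frac14$, then $x\to1$ and $g(t)$ converges.
\end{Lemma}

\begin{proof}
The flow preserves the rotational symmetry. By \eqref{Taxial}, in the time $du=\kappa^2d\tau$,
\begin{equation}\label{xeq}
\frac{dx}{du}=-16x(1-x)(1-4x),\qquad \frac{d\log|\kappa|}{du}=-8(1-x)(1-3x).
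\end{equation}
Hence $x$ is bounded. If $u$ were bounded, then $|\kappa|$ would be bounded below and $\tau$ would be bounded. So $u\to\infty$, and the limits follow. In the last case $\int|T|\,d\tau\le \mathrm{const}\int|1-x|\,du<\infty$, so $\Lambda$ converges to an invertible matrix.
\end{proof}

\begin{Lemma}\label{zeros}
A bracket in $\mathcal C$ has $f=0$ if and only if it is axial with $\kappa=\omega$. In that case either $a=0$, $v=0$ and the metric is flat, or $N$ is definite and the metric is locally a round $\R\times\Sp^3$.
\end{Lemma}

\begin{proof}
Suppose $f=0$. If $v\ne0$, the last sum in \eqref{fC} shows that $N$ commutes with the rotations about $v$. If $v=0$, change sign and reorder so that $a\le b\le c$ and $b\ge0$. Then $q=0$ gives $\delta(\sigma-a)=0$, so $\delta=0$. The rest follows from \eqref{Taxial}.
\end{proof}

\subsection{Relative invariants}

Apart from $\R^4$ and $\R\times\mathrm{Nil}$, every unimodular group has one of the following types. To each type we attach a positive function $J$, homogeneous of degree four, and a diagonal matrix $\beta$.

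\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l}
type & brackets & $J$ & diagonal of $\beta$\\ \hline
I & $\mathcal A$, $A$ not nilpotent & (spectral radius of $A$)$^4$ & $(-3,1,1,1)$\\
II & $\mathcal C$, $\det N\ne0$ & $|\det N|^{4/3}$ & $(1,-\frac13,-\frac13,-\frac13)$\\
III & $\mathcal C$, $a=0$, $bcv_1\ne0$ & $|v_1|\,|bc|^{3/2}$ & $(2,-2,0,0)$\\
IV & $\mathcal C$, $a=b=v_1=0$, $cv_2\ne0$ & $c^2v_2^2$ & $(3,-3,-1,1)$
\end{tabular}
\end{center}

Type II consists of $\R\times\mathrm{SU}(2)$, where $N$ is definite, and $\R\times\SLt$. Type III consists of $\mathrm{Sol}^4_1$, where $bc<0$, and $\mathrm{Osc}$. Type IV is $\mathrm{Nil}^4$.

In each case $J$ extends continuously to the closure of the type, and the extension is positive exactly on the type. For III and IV this follows from the formulas $J^2=|v^{\mathsf T}(\operatorname{cof}N)v|(\tr\operatorname{cof}N)^2$ and $J=|N|^2|v|^2-|Nv|^2$, respectively.

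\begin{Lemma}\label{Jlemma}
Along the flow, $(\log J)'=-\langle T,\beta\rangle$.
\end{Lemma}

\begin{proof}
The four types have the chains of ideals
\[
\langle e_1,e_2,e_3\rangle;\qquad\langle e_0\rangle;\qquad\langle e_0\rangle\subset\langle e_0,e_2,e_3\rangle;\qquad\langle e_0\rangle\subset\langle e_0,e_3\rangle\subset\langle e_0,e_2,e_3\rangle .
\]
If $X$ preserves the chain, then $d\log J(\pi(X)\mu)$ equals, respectively,
\begin{gather*}
-4X_{00},\qquad-\tfrac43(X_{11}+X_{22}+X_{33}),\\
X_{00}-3X_{11}-X_{22}-X_{33},\qquad 2X_{00}-4X_{11}-2X_{22}.
\end{gather*}
Each of these is $\langle\beta,X\rangle-\tr X$. Now choose the gauge so that $X$ preserves the chain and has symmetric part $-T$.
\end{proof}

\section{Ordinary differential equations}\label{odesec}

The first lemma gives case (a) of Theorem~\ref{main}.

\begin{Lemma}\label{stable}
Let $\mathcal O$ be the set of brackets in $\mathcal A$ or $\mathcal C$ isomorphic to $\mu(0)$. Suppose that $\mu/|\mu|$ accumulates at a point $\nu\in\mathcal O$ with $f(\nu)=0$. Suppose also that near $\nu$ the zero set of $f|_{\mathcal O}$ is a submanifold along which the normal Hessian is nondegenerate. Then $g(t)$ converges exponentially to a metric with $W=0$.
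\end{Lemma}

\begin{proof}
The tangent spaces of $\mathcal O$ consist of vectors $\pi(X)\mu$. So \eqref{grad} and the hypothesis give $|T|^2\ge\varepsilon f$ near $\nu$, for some $\varepsilon>0$. After rescaling and shifting time, $\mu(0)$ is as close to $\nu$ as we wish. While $\mu$ is near $\nu$, we have $(\sqrt f)'\le-\frac12\sqrt\varepsilon\,|T|$ and $|\mu'|\le \mathrm{const}\,|T|$. Hence $\mu$ never leaves the neighborhood. It follows that $f$ and $\int_\tau^\infty|T|$ decay exponentially, and \eqref{bracketflow} completes the proof.
\end{proof}

The second lemma is a form of the reduction theorem of center manifold theory \cite[Chapter~5]{SSTC}. The map $\Pi$ is the projection along the strong stable foliation.

\begin{Lemma}\label{reduction}
Consider a smooth autonomous system for $z=(\xi,\eta)$ with an equilibrium at $0$. Suppose that $\{\eta=0\}$ is invariant and that the linearization is $\diag(0,L)$, where the eigenvalues of $L$ have negative real part. Then there are $\gamma>0$ and a $C^1$ submersion $\Pi$ from a neighborhood of $0$ to $\{\eta=0\}$ with the following property. If a solution $z(s)$ tends to $0$, then $\Pi z(s)$ is a solution for large $s$, and $|z(s)-\Pi z(s)|=O(e^{-\gamma s})$.
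\end{Lemma}

The third lemma gives the rates in case (b).

\begin{Lemma}\label{rates}
Suppose that some rescaling of a left-invariant solution $g(t)$ on a unimodular group converges to a $\beta$-soliton. Then $t^{-1/2}g(t)$ converges to a multiple of that soliton, and
\[
t|W|^2\to\frac{16}{|\beta|^2},\qquad \alpha_i=-\frac{2\beta_i}{|\beta|^2}.
\]
\end{Lemma}

\begin{proof}
We have $(1/f)'=|T|^2/f^2\to|\beta|^2$, so $\tau f\to|\beta|^{-2}$. This proves the first two claims.

In the frame \eqref{bracketflow}, the matrix $f^{-1}(T/f)'$ is a scale-invariant continuous function of the curvature and finitely many of its covariant derivatives. It vanishes on the soliton. With $u=\log\tau$, it follows that $d(T/f)/du\to0$. Moreover $d\Lambda/du=-\tau T\Lambda$, and the eigenvalues of $-\tau T$ tend to the numbers $-\beta_i/|\beta|^2$. Call them $\lambda_1\ge\dots\ge\lambda_4$.

Consider the equation induced on the $p$-th exterior power. Its coefficient matrix is symmetric. The eigenvalues that tend to $\lambda_1+\dots+\lambda_p$ are separated from the others by a fixed gap, and the sum of their eigenspaces moves with speed $o(1)$. Each narrow cone around this subspace is therefore forward invariant for large $u$. Hence $u^{-1}\log\|\wedge^p\Lambda\|\to\lambda_1+\dots+\lambda_p$ for every $p$. So the singular values of $\Lambda$ are $\tau^{\lambda_i+o(1)}$, and their squares are the eigenvalues of $g(t)$.
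\end{proof}

\section{Lower bounds for the Bach tensor}\label{boundsec}

\begin{Theorem}\label{bound}
Every bracket of type I--IV satisfies $|T|\ge|\beta|f$. If $f>0$ and $T=f\beta$, then the metric is a $\beta$-soliton. Up to scaling, sign and orthogonal equivalence, it then has the following form:
\begin{itemize}
\item in type I, $A$ is normal;
\item in type II, $N=\diag(\frac14,1,1)$ and $v=0$;
\item in type III, $N=\diag(0,-1,1)$ and $(y_1,y_2,y_3)=(\frac43,0,0)$;
\item in type IV, $N=\diag(0,0,1)$ and $(y_1,y_2,y_3)=(0,1,0)$.
\end{itemize}
In type II, $|T|=|\beta|f>0$ holds exactly for the axial brackets with $\kappa=4\omega$.
\end{Theorem}

Each listed bracket has $\pi(\beta)\mu=\frac14|\beta|^2\mu$, so the soliton property follows from the rest of the statement.

In types II and III we use four identities, obtained by differentiating \eqref{fC}. With $c=1$, they are
\begin{align}
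P_2-P_1&=(b-a)(9a+9b-6),\qquad P_3-P_2=\delta(9\sigma-6a),\label{Pdiff}\\
\Delta&=4\delta R-\delta(2\sigma+4a)y_1-(V_2+k_2)y_2+(V_3+k_3)y_3,\label{Delta}\\
d_1&=k_1(y_1+2a^2-\tfrac12a\sigma)-\tfrac92a\sigma\delta^2+6a(1-3a)y_2+6a(b-3a)y_3,\label{d1}\\
2f-d_1&=-a^2k_1+\delta^2(E_1-y_1)+E_2y_2+E_3y_3,\label{m1}
\end{align}
where
\begin{align*}
R&=4+2b+2b^2+4b^3-a(3+2b+3b^2)-a^3,\\
V_2&=16b^2-4ab+2(1-a),\qquad V_3=16-4a+2b(b-a),\\
E_1&=6\sigma^2-4a\sigma-a^2+2\delta^2,\\
E_2&=k_2+P_2+10a^2-2a+4ab,\qquad E_3=k_3+P_3+10a^2-2ab+4a .
\end{align*}

\subsection{Types I and IV}

In type I we have $\pi(\beta)\mu=3\mu$. So \eqref{grad} gives $\langle T,\beta\rangle=12f=|\beta|^2f$, and the bound follows from the Cauchy--Schwarz inequality. For $X=\diag(0,C)$ the variation of $A$ is $[C,A]$, and \eqref{fA} gives
\[
\langle T,X\rangle=8|A_s|^2|C|^2+6|[C,A]|^2 .
\]
If $T=f\beta$, the left side vanishes, so $C=0$.

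In type IV, $\pi(\beta)$ multiplies $c$ and $v_2$ by $5$, and $v_3$ by $7$. Thus $\langle T,\beta\rangle=20f+4k_3y_3$. Here $k_3=8c^2+8Y>0$ and $|\beta|^2=20$, so the bound follows. If $T=f\beta$, then $y_3=0$, and $T_{00}=3f$ reduces to $y_2=c^2$.

\subsection{Type III}

Normalize so that $c=1$ and $|b|\le1$. Put $K^*=k_2y_2+k_3y_3$. The operator $\pi(\beta)$ multiplies $b,c,v_1$ by $2$ and $v_2,v_3$ by $4$. Hence $\langle T,\beta\rangle=8f+4K^*$, and
\begin{equation}\label{III}
|T|^2-8f^2=|T-f\beta|^2+8fK^* .
\end{equation}
We have $P_1=-\delta^2$, $P_2=8b^2-4b-1\ge-\frac32$ and $P_3=8-4b-b^2>0$.

Suppose $k_2\le0$. Then $-\frac15<b<\frac7{10}$, $Y\le\frac3{16}$ and $K^*\ge Y(8Y-\frac32)\ge-\frac9{128}$. Since $q=(1-b)(1-b^3)<\frac54$ and $P_3<9$, we get $f<7$. By \eqref{Delta},
\[
\Delta\ge4(4-2b+2b^3-4b^4)-10Y>6.4-1.9>4 .
\]
So $|T-f\beta|^2\ge\frac12(T_{33}-T_{22})^2=2\Delta^2>32$, while $8fK^*>-4$. Thus \eqref{III} is positive.

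If $k_2>0$, then $K^*\ge0$ and \eqref{III} is nonnegative. This proves the bound.

If $T=f\beta$ with $f>0$, then $k_2>0$ and $y_2=y_3=0$. The equations $\Delta=0$ and $T_{00}=2f$ become
\[
\delta\sigma(3\sigma^2+5\delta^2-y_1)=0,\qquad 12y_1^2-\delta^2y_1=\delta^4+3\delta^2\sigma^2 .
\]
Since $y_1>0$, the second equation excludes both $\delta=0$ and $y_1=3\sigma^2+5\delta^2$. So $\sigma=0$ and $y_1=\delta^2/3=\frac43$.

\subsection{Type II}

After a change of sign and scale, we may assume $a\le b\le c=1$, $b>0$ and $a\neq0$. Suppose that
\[
f>0,\qquad |T|^2\le\tfrac43f^2 .
\]
We will show that the bracket is axial with $\kappa=4\omega$. Those brackets give equality by \eqref{Taxial}, so this proves the bound and identifies its equality case.

Since $T$ is trace free, each diagonal entry has square at most $\frac34|T|^2\le f^2$. By \eqref{TC},
\begin{equation}\label{basic}
\ell:=-K\ge0,\qquad f\le d_1\le2f .
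\end{equation}
Also
\[
|T|^2\ge\tfrac43T_{00}^2+\tfrac32(T_{11}+\tfrac13T_{00})^2+\tfrac12(T_{33}-T_{22})^2+2\sum_{i\geq1} T_{0i}^2 .
\]
Therefore
\begin{align}
0&\ge\tfrac{16}3\ell(\ell-f)+\tfrac23(3d_1-4f-\ell)^2+2\Delta^2+8\sum_i n_i^2k_i^2y_i\label{first}\\
&=\tfrac23(3d_1-4f-3\ell)^2+8\Theta,\label{second}
\end{align}
where
\[
\Theta=\tfrac14\Delta^2+\sum_in_i^2k_i^2y_i-\ell(2f-d_1).
\]

By \eqref{Pdiff}, $P_3\ge P_2$. Let $w\ge0$ be any number with $P_1,P_2\ge-w$. Then $0\le\ell\le Y(w-8Y)$. Also $f=4q-\ell-4Y^2\le4q$, and \eqref{first} gives $\Delta^2\le\frac83\ell f$. Hence
\begin{equation}\label{wbounds}
Y\le\frac w8,\qquad\ell\le\frac{w^2}{32},\qquad\Delta^2\le\frac{w^2q}3 .
\end{equation}

\begin{Lemma}
We have $a>0$.
\end{Lemma}

\begin{proof}
Suppose $p=-a>0$. From $f=4q-\ell-4Y^2$ we get
\begin{equation}\label{SL}
\begin{split}
d_1-2f={}&8p^4+4p^3\sigma-\delta^2(6\sigma^2+4p\sigma+2\delta^2)\\
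&+\sum_iy_i\,a\,\partial_aP_i+k_1y_1+2\ell+8Y^2 .
\end{split}
\end{equation}

First let $p\ge\frac54$. Since $\delta\le1$ and $\delta\sigma\le1$, the first line on the right is at least $8p^4-8$. Moreover $k_1>0$ and $a\,\partial_aP_i\ge-2p(1+p)$ for each $i$. So the second line is at least $-\frac18p^2(1+p)^2\ge-\frac12p^4$. Thus $d_1>2f$, contrary to \eqref{basic}.

Now let $p\le\frac54$. Then $-P_1\le\delta^2$ and
\[
-P_2=p^2-2p-3+(4p+12)\delta-8\delta^2\le-3+17\delta-8\delta^2\le8\delta .
\]
We may take $w=8\delta$, so $Y\le\delta$. Next, $P_3=8-4b-b^2+p(4-2b-p)>0$. Hence $K\le0$ gives $k_2y_2\le-k_1y_1\le\delta^2y_1$. Since $V_3>0$ and $2\sigma\delta+\delta^2\le3\le V_2+1$, equation \eqref{Delta} yields
\[
\Delta\ge4\delta R-(V_2+1)Y\ge\delta(4R-V_2-1)\ge\delta(13+10p).
\]
On the other hand, $q\le p^2(1+p)^2+1+p\le3(1+p)^2$, so \eqref{wbounds} gives $\Delta\le8\delta(1+p)$. This forces $\delta=0$, and then $Y=\ell=0$. Now \eqref{SL} again gives $d_1>2f$.
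\end{proof}

From now on $0<a\le b\le1$. Put $\rho=1-a$. Then $P_3\ge4\rho-\rho^2\ge0$. The expression $-P_1=\delta^2+4a(2-\delta)-8a^2$ is convex in $\delta\in[0,1]$, so
\[
-P_1\le\max(8a-8a^2,\ 1+4a-8a^2)\le2 .
\]
Maximizing over $b$ gives $-P_2\le(1-a)^2+\frac12(1+a)^2\le2$. Finally,
\[
q\le(b-a)\rho+\delta^2+(b-a)\delta=\rho^2\le1 .
\]
So we may take $w=2$, and
\begin{equation}\label{SU}
Y\le\tfrac14,\qquad\ell\le\min(2Y,\tfrac18),\qquad\Delta^2\le\tfrac43,\qquad(2+P_2)y_2\le\tfrac18 .
\end{equation}
The last bound holds because $\sum_i(2+P_i)y_i=2Y-8Y^2-\ell\le\frac18$, and each summand is nonnegative.

\begin{Lemma}\label{localize}
We have $a<\frac12$ and $\delta<\frac1{10}$.
\end{Lemma}

\begin{proof}
If $a\ge\frac12$, then $k_1\le k_2\le k_3$ by \eqref{Pdiff}. So $K\le0$ implies $k_1\le0$; when $Y=0$ we use $P_1\le0$ instead. Every term in \eqref{d1} is then nonpositive, which contradicts $d_1\ge f$. Thus $\frac12<\rho<1$.

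Next,
\begin{equation}\label{P2V2}
P_2=\rho(4-\rho)-\delta(8b+4\rho),\qquad V_2\le12+6\rho-\delta(16+12b).
\end{equation}
The second relation follows from $V_2=12b^2+4b(b-a)+2\rho$. Since
\[
4\bigl(2+\rho(4-\rho)\bigr)-(12+6\rho)=2(2\rho-1)(2-\rho)\ge0,
\]
we obtain $V_2\le4(2+P_2)+20\delta$. Also $k_2\le2+P_2$ and $2\sigma+4a\le6$. Hence \eqref{Delta} and \eqref{SU} give
\[
\Delta\ge4\delta R-20\delta Y-\tfrac58\ge\delta(4R-5)-\tfrac58 .
\]
Now $R=3+\delta+(b-a)(3+2b+3b^2)+b^3-a^3\ge3+\delta+(b-a)(3+2b+4b^2)$. If $\delta\ge\frac14$, then $\delta(4R-5)\ge\delta(7+4\delta)\ge2$. If $\delta\le\frac14$, then $b\ge\frac34$ and $b-a\ge\frac12-\delta$, so
\begin{equation}\label{Rbound}
4R-5\ge20.5-23\delta .
\end{equation}
Thus $\delta(4R-5)\ge1.82$ whenever $\delta\ge\frac1{10}$. In that case $\Delta\ge1.195>2/\sqrt3$, contrary to \eqref{SU}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{bound}]
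By Lemma~\ref{localize} and \eqref{P2V2}, we have $\frac34\le P_2\le3$, $P_3\geq P_2$ and $V_2\le18$. So $k_2,k_3>0$, and $k_1\le0$ as before. We also have $k_2\le5$ and $y_2\le\frac1{22}$.

For $i=2,3$,
\[
k_i^2\ge32P_iY\ge12\ell,\qquad \ell(k_i+P_i)\le2Y(k_i+P_i)=\tfrac14(k_i^2-P_i^2).
\]
Since $E_i\le k_i+P_i+4$, it follows that $\ell E_i\le\frac7{12}k_i^2$. Also $E_1\le24$ and $n_i^2\ge0.81$. Substitute \eqref{m1} in $\Theta$, and use $\ell=-\sum k_iy_i$ in the term $\ell a^2k_1$. This gives
\begin{align*}
\Theta&=\tfrac14\Delta^2-\ell\delta^2(E_1-y_1)+\sum_{i=2,3}y_i\bigl(n_i^2k_i^2-a^2k_1k_i-\ell E_i\bigr)\\
&\ge\tfrac14\Delta^2-24\ell\delta^2+\tfrac15(k_2^2y_2+k_3^2y_3).
\end{align*}
By \eqref{Delta} and \eqref{Rbound},
\begin{equation}\label{deltabound}
21\delta\le|\Delta|+23y_2 .
\end{equation}
Hence $441\delta^2\le3\Delta^2+\frac32(23y_2)^2$. Using $\ell\le\frac18$, $\ell\le k_2^2/12$ and $y_2\le\frac1{22}$, we get
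\[
24\ell\delta^2\le\tfrac{72}{441}\ell\Delta^2+44\,\ell y_2^2\le\tfrac1{49}\Delta^2+\tfrac16k_2^2y_2 .
\]
Therefore
\[
\Theta\ge\tfrac15\Delta^2+\tfrac1{30}(k_2^2y_2+k_3^2y_3).
\]
Now \eqref{second} forces $\Delta=y_2=y_3=0$ and $3d_1-4f-3\ell=0$. By \eqref{deltabound}, $\delta=0$, so the bracket is axial.

With $u=\omega-\kappa\neq0$ we have $f=4u^2$, $k_1=8u$, $d_1=2f+8a^2u$ and $\ell=-8uy_1$. The remaining equation is $8u(u+3\omega)=0$, that is, $\kappa=4\omega$. If in addition $T=f\beta$, then $K=0$, so $y_1=0$ and $a=\frac14$.
\end{proof}

\section{Bach flow on unimodular Lie groups}\label{groupsec}

The flow is static on $\R^4$ and self-similar on $\R\times\mathrm{Nil}$, so we consider types I--IV. We may assume $f>0$. Let $\Omega$ be the set of limit points of $\mu/|\mu|$ as $t\to\infty$, taken in $\mathcal A$ or $\mathcal C$. It is nonempty, compact and connected.

\begin{Proposition}\label{limitset}
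The function $f/J$ is nonincreasing. Every point of $\Omega$ either has $f=0$, or has the same type as $\mu(0)$ and satisfies $T=f\beta$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{immortal}, Lemma~\ref{Jlemma} and Theorem~\ref{bound},
\begin{equation}\label{lyap}
\Bigl(\log\frac fJ\Bigr)'=-\frac{|T-f\beta|^2+|T|^2-|\beta|^2f^2}{2f}\le-\frac{|T-f\beta|^2}{2f}.
\end{equation}
In the time $ds=|\mu|^4d\tau$, the normalized bracket solves a smooth autonomous system on the unit sphere, and $d\log|\mu|/ds$ is bounded. If $s$ were bounded, then $|\mu|$ would be bounded below and $\tau$ would be bounded. So $s\to\infty$, and $\Omega$ is invariant.

The scale-invariant function $f/J$ has a limit $L\ge0$, and $f=LJ$ on $\Omega$. At a point of $\Omega$ with $f>0$ we thus have $J>0$, and $f/J$ is constant on the orbit through that point. Now \eqref{lyap} gives $T=f\beta$.
\end{proof}

Suppose $\Omega$ consists of mutually isometric $\beta$-solitons. The components of $\nabla^k\Rm$ are polynomials in the bracket, so $|\mu|^2g(t)$ converges, and Lemma~\ref{rates} applies. We use this below without further comment.

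\subsection{$\R\ltimes_A\R^3$ and $\R\times\mathrm E(2)$}

In type I the spectrum of $A$ changes only by a positive factor. The spectrum of a point of $\Omega$ is therefore a nonnegative multiple of the initial one. By \eqref{fA}, Proposition~\ref{limitset} and Theorem~\ref{bound}, each point of $\Omega$ is a normal matrix of fixed nonzero norm. This determines it up to orthogonal conjugation.

If $D\ne0$, this matrix is a $\beta$-soliton. Its skew part commutes with its symmetric part and does not affect the metric. So it is isometric to a multiple of the standard metric on $\R\ltimes_D\R^3$.

If $D=0$, the group is $\R\times\mathrm E(2)$, and $\Omega$ consists of nonzero skew matrices $Q$. These lie in $\mathcal O$. The tangent space of $\mathcal O$ at $Q$ is $\mathfrak{so}(3)\oplus[Q,\mathrm{Sym}]$. For $Z\in[Q,\mathrm{Sym}]$, the quadratic part of $f(Q+Z)$ is $6|[Q,Z]|^2$. It is positive definite, because the skew operator $\operatorname{ad}Q$ is injective on its image. By Lemma~\ref{stable}, $g(t)$ converges exponentially to a flat metric.

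\subsection{$\mathrm{Nil}^4$ and $\mathrm{Sol}^4_1$}

For $\mathrm{Nil}^4$, the points of $\Omega$ have $\operatorname{rank}N\le1$. For $\mathrm{Sol}^4_1$, they have $a=0$ and $bc\le0$. By Lemma~\ref{zeros}, none of them is a zero of $f$. So $\Omega$ consists of copies of the soliton in Theorem~\ref{bound}. For $\mathrm{Nil}^4$, this convergence is due to Thompson \cite{Tho}.

\subsection{Solutions that approach a flat bracket}

On the remaining groups, $\Omega$ can consist of flat brackets. The curvature is then small compared with $|\mu|^2$, and the geometric limit has to be found at a finer scale.

\begin{Proposition}\label{flat}
Suppose the group is $\mathrm{Osc}$ or has type II, and that $\Omega$ consists of flat brackets. Then a rescaling of $g(t)$ converges to
\begin{itemize}
\item $\R\times\mathrm{Nil}$, on $\mathrm{Osc}$;
\item $\R^2\times\Hy^2$, on $\R\times\SLt$;
\item $\R^2\times\Sp^2$ or $\R\times\Sp^3_*$, on $\R\times\mathrm{SU}(2)$.
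\end{itemize}
\end{Proposition}

\begin{proof}
By Lemma~\ref{zeros}, after a change of sign, the eigenvalues of $N$ are asymptotically proportional to $(0,1,1)$, and $|v|/|N|\to0$. The small eigenvalue $a$ is simple. So there is a smooth gauge, with no rotation in the $e_2e_3$-plane, in which $N=\diag(a,mI+N_0)$ with $N_0$ trace free. Put
\[
\xi=(a,v_1)/m\in\R^2,\qquad\eta=(N_0,v_2,v_3)/m\in\R^4,\qquad ds=m^4d\tau .
\]
Then $z=(\xi,\eta)$ solves a smooth autonomous system, and $z\to0$ as $s\to\infty$. The system commutes with rotations about $e_1$. Hence the axial set $\{\eta=0\}$ is invariant, and the linearization at $0$ splits into blocks for $\xi$, $(v_2,v_3)$ and $N_0$.

The $\xi$-block is zero, because $T=O(|\xi|^2)$ in \eqref{Taxial}. At $z=0$ and $m=1$ we have $P_2=P_3=3$ and $R=12$. So \eqref{Cflow}, \eqref{TC} and \eqref{Delta} give, to first order,
\[
v_i'=-2T_{0i}=-12v_i\quad(i=2,3),\qquad \delta'=-2(T_{33}-T_{22})=-192\,\delta .
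\]
Lemma~\ref{reduction} now provides an axial solution $\bar z=\Pi z=(\bar\xi,0)$ with $|z-\bar z|=O(e^{-\gamma s})$.

We compare this error with the size of the curvature. By \eqref{Cflow},
\[
(\log|a|)'=-2T_{11}-T_{00}\qquad\text{in type II}.
\]
On $\mathrm{Osc}$ we have $a=0$, and the gauge of Lemma~\ref{Jlemma} gives $(\log|v_1|)'=-T_{11}-2T_{00}$. In both cases $(\log m)'=O(|T|)$ and $|T|=o(m^4)$. Therefore $|\xi_1|\ge e^{-o(s)}$ in type II, and $|\xi_2|\ge e^{-o(s)}$ on $\mathrm{Osc}$.

On $\mathrm{Osc}$, divide the bracket $z$ by $|\xi_2|$. The components of $\nabla^k\Rm$ then differ by $O(e^{-\gamma s}|\xi_2|^{-k-2})=o(1)$ from those of an axial bracket with $\kappa=0$ and $\omega=1$. This proves the first claim.

In type II we have $\bar\xi_1/\xi_1\to1$. Divide both $z$ and $\bar z$ by $|\bar\xi_1|^{1/2}$. Their tensors $\nabla^k\Rm$ again differ by $o(1)$. The second bracket now has $\kappa=\pm1$ and $\omega=|\bar x|$, where $\bar x=|\bar\xi|^2/\bar\xi_1$.

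Apply Lemma~\ref{axial} to $\bar z$. The case $\bar x>\frac14$ is impossible, since the axial metric would converge and $\bar\xi_1$ would not tend to $0$. So either $\bar x\to0$ or $\bar x\equiv\frac14$. Finally, $\kappa>0$ on $\R\times\mathrm{SU}(2)$ and $\kappa<0$ on $\R\times\SLt$.
\end{proof}

\subsection{$\mathrm{Osc}$ and $\R\times\SLt$}

On $\mathrm{Osc}$, the points of $\Omega$ have $a=0$ and $bc\ge0$. On $\R\times\SLt$, no point of $\Omega$ has definite $N$. By Proposition~\ref{limitset}, Theorem~\ref{bound} and Lemma~\ref{zeros}, $\Omega$ consists of flat brackets in both cases. Proposition~\ref{flat} and Lemma~\ref{rates} give the corresponding rows of Table~\ref{tab}.

\subsection{$\R\times\mathrm{SU}(2)$}

The type II solitons of unit norm form a compact set disjoint from $\{f=0\}$, and $\Omega$ is connected. This leaves three possibilities.

If $\Omega$ consists of these solitons, the limit is $\R\times\Sp^3_*$. If $\Omega$ consists of flat brackets, Proposition~\ref{flat} applies. Otherwise $\Omega$ contains a zero $\nu$ of $f$ with $N=\pm\diag(a,b,b)$ and $0<a\le b$. We check the hypothesis of Lemma~\ref{stable} at $\nu$, taking the plus sign.

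The set $\mathcal O$ is open in $\mathcal C$, and $\mathcal E$ is the trace-free part of $2N^2-(\tr N)N+vv^{\mathsf T}$. The derivative of $\mathcal E$ with respect to $N$ multiplies the entries $N_{12}$ and $N_{13}$ by $a$, and the block $N_0$ by $2b-a$. On axial brackets the remaining component of $\mathcal E$ is a multiple of $a^2+y_1-ab$, whose $b$-derivative is nonzero. So $\mathcal E$ is a submersion at $\nu$.

Near $\nu$ the matrices $N$ and $r$ have the same eigenspaces, because $r_3-r_2=\delta(\sigma-a)$, and similarly for the other pairs. Hence $\mathcal E=0$ forces the bracket to be axial, and then $f=0$. Since $f\ge6|\mathcal E|^2$, the normal Hessian is nondegenerate. So $g(t)$ converges exponentially to a round $\R\times\Sp^3$.

By Lemma~\ref{axial}, all three limits occur. It remains to show that $\R\times\Sp^3_*$ is exceptional. In the coordinates $(\xi,\eta)$, a solution with this limit does one of two things.
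\begin{itemize}
\item It converges to the equilibrium $\xi=(\frac14,0)$, $\eta=0$. This equilibrium has a positive eigenvalue by \eqref{xeq}. So the solution eventually lies in a local center-stable manifold of positive codimension.
\item It converges to $0$ and eventually lies in the $C^1$ hypersurface $\Pi^{-1}\{4|\xi|^2=\xi_1\}$.
\end{itemize}
Both sets have measure zero, and so do their saturations under rotation and scaling. The union of the preimages of these saturations under the flow at integer times is a null set. It contains every initial bracket with limit $\R\times\Sp^3_*$. Left-invariant metrics, with a choice of adapted frame, map submersively to $\mathcal O$, so the corresponding set of metrics is null as well.

This proves Theorem~\ref{main} for groups.

\section{Bach flow on closed manifolds}\label{closedsec}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that the universal cover is a unimodular group, and let $g(t)$ be the left-invariant solution. It is real analytic in $t$, and its Taylor coefficients at $t=0$ are natural tensors of $h$. Every isometry of $h$ therefore preserves $g(t)$. So $g(t)$ descends to $M$, where it is the unique solution by \cite{BH2}. The conclusions follow from Section~\ref{groupsec}.

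Otherwise the cover is symmetric. Einstein metrics and the conformally flat products $\R\times\Sp^3$ and $\R\times\Hy^3$ are static. The spaces $\R^2\times\Sp^2$ and $\R^2\times\Hy^2$ are the solitons of Section~\ref{axialsec}. On a product of two non-flat surfaces, the explicit solutions in \cite{DK} and \cite[Section~6]{Hel} converge exponentially to the Bach-flat product whose factors have curvatures of equal absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
In types I--IV, $|\beta|^2$ equals $12$, $\frac43$, $8$ and $20$, respectively. So Theorem~\ref{bound} gives $|T|^2\ge\frac43f^2$, together with the equality case. On $\R\times\mathrm{Nil}$ we have $|T|^2=44f^2$, and $\R^4$ is flat.

A closed locally symmetric space with $\chi=0$ is either conformally flat or covered by $\R^2\times\Sp^2$ or $\R^2\times\Hy^2$. In the last two cases $|T|^2=4f^2$ and $f'=-|T|^2$.

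In all cases $f'\le-\frac43f^2$, that is, $\partial_t|W|^2\le-\frac1{12}|W|^4$. Integration gives the decay estimate, with equality on $\R\times\Sp^3_*$.
\end{proof}

\section{Comparison with Ricci flow and with the noncompact case}\label{compsec}

The analysis of Ricci flow in \cite{IJL} treats the initial metrics that remain diagonal in a fixed basis, whereas Theorem~\ref{main} covers every initial metric. Spherical factors cause finite-time singularities under Ricci flow. Under Bach flow no closed locally homogeneous solution becomes singular, and in case (b) the curvature decays at the exact rate $t^{-1/2}$.

Immortality does not extend to all homogeneous four-manifolds. The following examples are shrinking algebraic solitons; see \cite{FGV} for the classification of algebraic solitons.

\begin{Proposition}
For $-3<m<1$ and $m\ne0$, the homogeneous Bach flow starting at
\[
h=u^{-2}\bigl(dx^2+dy^2+du^2+u^{2m}dz^2\bigr),\qquad u>0,
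\]
becomes singular at $t=3/\bigl(m^2(1-m)(m+3)\bigr)$.
\end{Proposition}

\begin{proof}
The metric is left-invariant on the non-unimodular group $\R\ltimes_A\R^3$ with $A=\diag(1,1,1-m)$. It is conformal to the product of $\R^2$ with a surface of scalar curvature $S=-2m(m-1)u^{-2}$. On that surface, the product formula in \cite[Section~2.1]{Hel} gives
\[
B_{uu}=\tfrac16\bigl(mu^{-1}\partial_uS+\tfrac14S^2\bigr).
\]
By conformal covariance,
\[
B_h(u\partial_u,u\partial_u)=\lambda:=\tfrac16m^2(m-1)(m+3)<0 .
\]
The reflections in $x$, $y$ and $z$ keep the solution diagonal. If $\varphi$ is the coefficient of $u^{-2}du^2$, then rescaling $x,y,z$ shows that $g(t)$ is isometric to $\varphi h$. Hence $\partial_t\varphi=\lambda/\varphi$ and $\varphi^2=1+2\lambda t$. The curvature blows up when $\varphi$ reaches zero.
\end{proof}

For small $m$, these metrics have sectional curvature arbitrarily close to $-1$. We have not determined the behavior of the flow on non-unimodular groups in general.

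\end{document}
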